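\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\vol}{\operatorname{vol}}

\title{On the locality of Gottesman--Kitaev--Preskill codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{GKP codes, symplectic lattices, geometric locality, Bravyi--Terhal bound, Diophantine approximation}
\subjclass[2020]{Primary 81P73; Secondary 11H71, 11K60}

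\begin{document}

\begin{abstract}
We construct asymptotically good Gottesman--Kitaev--Preskill codes whose stabilizers are generated by bounded nearest-neighbour displacements on a one-dimensional chain. On the Gaussian shift channel of variance $\sigma^2$, they attain every rate below $\log_2(1/(e\sigma^2))$ with exponentially small error. Hence the bounds of Bravyi--Terhal and Bravyi--Poulin--Terhal do not extend from qubits to oscillators. We also prove a substitute bound involving the condition number of the generator matrix, which is sharp on a chain at constant rate.
\end{abstract}

\maketitle

\section{Introduction}

A system of $N$ oscillators, or \emph{modes}, has phase space $\R^{2N}$, with the symplectic form given by
\[
J=\begin{pmatrix}0&I_N\\-I_N&0\end{pmatrix}.
\]
To each $x\in\R^{2N}$ corresponds the displacement operator that shifts the positions and momenta by $\sqrt{2\pi}\,x$. The operators of $x$ and $y$ commute exactly when $x^\top Jy\in\Z$. A \emph{Gottesman--Kitaev--Preskill (GKP) code} \cite{GKP} is the joint fixed space of $2N$ independent commuting displacements. This paper asks how well such a code can perform when each of these displacements involves only neighbouring modes.

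We work entirely with the lattice description of these codes, for which we refer to \cite{CEA}. A \emph{generator matrix} is a matrix $M\in GL_{2N}(\R)$ such that $MJM^\top$ has integer entries. Its rows are the \emph{stabilizer generators}. Put
\[
\cL=M^\top\Z^{2N},\qquad \cL^\perp=(MJ)^{-1}\Z^{2N},\qquad k=\log_2|\det M|.
\]
Then $\cL$ has index $4^k$ in $\cL^\perp$. The code stores $k$ qubits, and $k/N$ is its \emph{rate}. The elements of $\cL^\perp\setminus\cL$ are the \emph{logical displacements}. When $k>0$, the \emph{distance} of the code is
\[
\Delta=\min\{|x|\colon x\in\cL^\perp\setminus\cL\},
\]
where $|\cdot|$ is the Euclidean norm. As in \cite{CES}, a sequence of codes with $N\to\infty$ is \emph{good} if $k\ge cN$ and $\Delta^2\ge cN$ for some $c>0$.

If an unknown displacement $X\in\R^{2N}$ occurs, measuring the generators reveals the coset $X+\cL^\perp$. A \emph{decoder} is a Borel map from $\R^{2N}/\cL^\perp$ to $\R^{2N}$. It \emph{corrects} $X$ if its value at $X+\cL^\perp$ lies in $X+\cL$. In the \emph{Gaussian shift channel of variance $\sigma^2$}, the coordinates of $\sqrt{2\pi}\,X$ are independent centred Gaussians of variance $\sigma^2$.

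\begin{defn}\label{defn-local}
Place $\mu$ modes at each site of $\{1,\ldots,n\}^D$, so that $N=\mu n^D$ and each of the $2N$ coordinates belongs to a site. A generator matrix $M$ is \emph{$(\mu,r,B)$-local} if its operator norm satisfies $\|M\|\le B$, and $M_{ij}=0$ whenever the sites of the coordinates $i$ and $j$ are at $\ell^\infty$-distance greater than $r$. When $D=1$, we speak of a code \emph{on a chain}.
\end{defn}

\subsection{Background}

For qubits, locality is a severe restriction. Bravyi and Terhal \cite{BT} proved that a stabilizer code with local generators on a $D$-dimensional grid of side $n$ has Hamming distance $d=O(n^{D-1})$. In particular, the distance is bounded on a chain. Bravyi, Poulin and Terhal \cite{BPT} showed that for $D\ge2$, a local code with $k$ logical and $N$ physical qubits satisfies $kd^{2/(D-1)}=O(N)$. Thus in no dimension can a local qubit code have both constant rate and growing distance.

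The usual way to build a local GKP code is to concatenate a local qubit code with the square single-mode code. The result has $\Delta^2=d/2$ and inherits the above bounds. For instance, the surface code gives $k=1$ and $\Delta^2\asymp N^{1/2}$ in the plane. Conrad, Eisert and Arzani \cite{CEA} stressed that concatenated codes are very special among GKP codes, and that there is no a priori reason for them to be optimal.

Much more is possible once locality is dropped. Using symplectic lattices, Harrington and Preskill \cite{HP} attained the rate
\begin{equation}\label{e-HP}
\log_2\frac1{e\sigma^2}
\end{equation}
on the Gaussian shift channel, up to rounding $1/(e\sigma^2)$ to an integer. This is the one-shot coherent information optimized over Gaussian inputs. Conrad, Eisert and Seifert \cite{CES}, and then Bl\"omer, Xiao, Raissi and Soltan \cite{BXRS}, derived good GKP codes from cryptographic lattices. Concatenation with the good qubit codes of Panteleev and Kalachev \cite{PK} gives good GKP codes with generators of bounded weight. By \cite{BPT}, those generators cannot be made local.

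As related work, we mention the quantum low-density lattice codes of Hillmann, Eisert and Arzani \cite{HEA}, the theory of qudit codes in the Lee metric of Guo et al.\ \cite{Lee}, and the local continuous-variable stabilizer models in the plane of Magdalena de la Fuente, Ellison, Cheng and Williamson \cite{MECW}.

This leaves the following problem. Do the bounds of \cite{BT,BPT} hold for all local GKP codes, with $\Delta^2$ in place of $d$, or can a local GKP code be good? We have not seen this stated as a conjecture, and we know of no earlier answer in either direction, even for a chain.

\subsection{Statement of the main results}

Our first result shows that good local codes exist already in dimension one, and that they reach the rate \eqref{e-HP}.

\begin{thm}\label{thm-main}
Let $0<\sigma^2<1/e$ and $0<R<\log_2(1/(e\sigma^2))$. There exist constants $\mu,B,c>0$ and a sequence of GKP codes on chains, with $N\to\infty$ and with $(\mu,1,B)$-local generator matrices, such that the following hold:
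\begin{itemize}
\item[(i)] $k\ge RN$ and $\Delta^2\ge cN$;
\item[(ii)] on the Gaussian shift channel of variance $\sigma^2$, some decoder corrects the error with probability at least $1-e^{-cN}$.
\end{itemize}
\end{thm}

Both orders of growth in (i) are the largest possible when $\|M\|$ is bounded; see Lemma~\ref{lem-basic}. The theorem rests on the following construction, which uses only two modes per site.

\begin{thm}\label{thm-good}
For every integer $m\ge1$ there exists $c_m>0$ with the following property. Let $q\ge2$ be a power of $2$. For all sufficiently large $L$, there is a GKP code on a chain of $(m+8)L$ sites, with a $(2,2m,\sqrt{(m+1)q})$-local generator matrix, such that
\[
\frac kN=\frac m{m+8}\log_2q,\qquad \Delta^2\ge\frac{c_mN}{q}.
\]
The entries of the generator matrices lie in a finite set independent of $L$.
\end{thm}

For $m=1$ and $q=2$, this gives good codes of rate $1/9$ in which each generator involves at most four modes, on three consecutive sites.

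The generators in Theorem~\ref{thm-good} vary along the chain. To describe some simpler codes, we introduce the family of matrices used throughout the paper. Let $G$ be a nonsingular $n\times n$ integer matrix, let $\omega\in[0,2\pi)$, and let $\lambda\ge1$ satisfy $\|G\|\le\lambda^2$. Set
\begin{equation}\label{e-PQ}
\begin{gathered}
U=\begin{pmatrix}\cos\omega\,I_n&-\sin\omega\,I_n\\ \sin\omega\,I_n&\cos\omega\,I_n\end{pmatrix},\qquad
M(G,\omega,\lambda)=\begin{pmatrix}P&0\\0&Q\end{pmatrix},\\
\text{where}\quad
P=U\begin{pmatrix}\lambda I_n&0\\0&\lambda^{-1}G^\top\end{pmatrix},\qquad
Q=U\begin{pmatrix}\lambda^{-1}G&0\\0&\lambda I_n\end{pmatrix}.
\end{gathered}
\end{equation}
This is a generator matrix for every $\omega$; see Proposition~\ref{prop-family}. It has $N=2n$ modes, and we place the modes $j$ and $n+j$ at the $j$-th site.

For $p\in\{1,3\}$ and $L\ge1$, let $G_{p,L}$ be the lower bidiagonal matrix, indexed by $-L,\ldots,L$, whose subdiagonal entries equal $-p$ and whose diagonal entries are $g_0=2$ and $g_j=1$ for $j\ne0$. The corresponding generators are translation invariant, except at the centre and at the two ends.

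\begin{thm}\label{thm-simple}
The matrix $M=M(G_{p,L},\omega,\sqrt{p+2})$ is $(2,1,\sqrt{p+2})$-local and encodes two qubits in $N=4L+2$ modes. It has the following properties.
\begin{itemize}
\item[(i)] If $\tan\omega$ is irrational, then every logical displacement is nonzero on at least $L+1$ sites.
\item[(ii)] If $p=1$ and $\tan\omega=(1+\sqrt5)/2$, then $\Delta^2\ge N^{1/3}/10$ and $\|M^{-1}\|\le N$.
\item[(iii)] If $p=3$, then for Lebesgue almost every $\omega$ we have $\Delta^2\ge cN$ for all sufficiently large $L$, where $c>0$ is an absolute constant.
\end{itemize}
\end{thm}

Part (ii) is a completely explicit family of unbounded distance on a chain. Our last result identifies the restriction that locality does impose.

\begin{thm}\label{thm-converse}
Given $D,\mu,r,B$, there exists $C>0$ with the following property. Let $M$ be a $(\mu,r,B)$-local generator matrix in dimension $D$ with $k>0$, and put $\kappa=\|M^{-1}\|$. Then $\Delta^2\le C\ell^D$ for every positive integer $\ell$ satisfying
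\begin{equation}\label{e-ell}
\ell\ge C\,\frac Nk\,\log(2+\kappa\ell^{D-1}).
\end{equation}
In particular, on a chain,
\begin{equation}\label{e-tradeoff}
k\Delta^2=O\bigl(N\log(2+\kappa)\bigr).
\end{equation}
\end{thm}

At constant rate this gives $\Delta^2=O(\log^D(2+\kappa))$, and for $D=1$ this order is attained; see Example~\ref{exmp-sharp}. Consequently, a good code on a chain must have an exponentially ill-conditioned generator matrix. Our results concern ideal codes whose generators are measured exactly. They make no claim about noisy measurements, self-correction or efficient decoding.

\subsection{About the proofs}

The matrices in \eqref{e-PQ} factor the integer matrix $G\oplus G$ as $QP^\top$. At each site, $Q$ receives the factor $G$ in the direction $(\cos\omega,\sin\omega)$, and $P^\top$ receives it in the orthogonal direction. A logical displacement is described by a pair of integer vectors. If the two directions are rational, such a pair can lie entirely in the direction where $G$ is absent. If they are irrational, it cannot, and $G$ protects the positions and the momenta at the same time.

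For the golden slope, this observation is made quantitative by the norm form of $\Q(\sqrt5)$. To reach linear squared distance, we choose $G$ so that the last coordinate of $G^{-1}a$ is exponentially large for each short integer vector $a\notin G\Z^n$. Each short pair then excludes an exponentially small set of angles, and there are few short pairs. This way of excluding parameters goes back to the work of Erd\H{o}s \cite{Erdos} and Kahane \cite{Kahane} on Bernoulli convolutions, and the angular estimate is the one in Marstrand's projection theorem \cite{Marstrand}. For Theorem~\ref{thm-good}, the matrix $G$ is chosen at random, and the required anti-concentration comes from $2$-adic valuations. Classical lattice codes defined by linear filters were studied by Shalvi, Sommer and Feder \cite{SSF}.

Theorem~\ref{thm-main} follows by concatenation. The inner code is the two-mode-squeezing code of Noh, Girvin and Jiang \cite{NGJ} with a random lattice on the ancillary modes, analysed by an averaging argument in the manner of Loeliger \cite{Loeliger}. The proof of Theorem~\ref{thm-converse} adapts the block-counting argument used for classical codes in \cite{BPT}.

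\subsection{Organization of the paper}

Section~\ref{S-2} collects preliminaries, and Section~\ref{S-3} describes the codes \eqref{e-PQ}. Theorems~\ref{thm-simple}, \ref{thm-good}, \ref{thm-main} and \ref{thm-converse} are proved, in this order, in Sections~\ref{S-4}--\ref{S-7}. Section~\ref{S-8} contains examples.

\section{Preliminaries}\label{S-2}

\subsection{Notation}

For a matrix $F$, not necessarily square, let $F^\flat$ be obtained from $F^\top$ by reversing the order of the rows and of the columns. If $F$ is square and lower triangular, then so is $F^\flat$. We say that $F$ has \emph{bandwidth} at most $r$ if $F_{ij}=0$ for $|i-j|>r$. We shall use the fact that $\|F\|\le b$ whenever the absolute values in every row and in every column of $F$ sum to at most $b$. For $t>0$, the expression $\min\{1,t/0\}$ means $1$.

Suppose that $P,Q\in GL_N(\R)$ and that $QP^\top$ is an integer matrix. Then $M=P\oplus Q$ is a generator matrix, and
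\begin{equation}\label{e-CSS}
\cL=P^\top\Z^N\oplus Q^\top\Z^N,\qquad \cL^\perp=Q^{-1}\Z^N\oplus P^{-1}\Z^N.
\end{equation}
Hence $\Delta$ is the least length of a vector in $Q^{-1}\Z^N\setminus P^\top\Z^N$ or in $P^{-1}\Z^N\setminus Q^\top\Z^N$.

\subsection{Some elementary facts}

\begin{lem}\label{lem-basic}
Let $M$ be a generator matrix with $k>0$, and put $A=MJM^\top$. Then $M^\top u\in\cL^\perp$ if and only if $Au\in\Z^{2N}$. Moreover, $k\le2N\log_2\|M\|$ and $\Delta^2\le N\|M\|^2/2$.
\end{lem}

\begin{proof}
The first two assertions follow from the definitions. For the last, take a logical displacement $M^\top u$ and subtract an integer vector from $u$ to bring it into $[-1/2,1/2]^{2N}$.
\end{proof}

\begin{lem}\label{lem-count}
For every $\varepsilon>0$ there exists $\delta>0$ such that
\[
\#\{z\in\Z^N\colon |z|^2\le\delta N\}\le e^{\varepsilon N}\qquad\text{for all }N\ge1.
\]
\end{lem}

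\begin{proof}
For any $\beta>0$, the left-hand side is at most $e^{\beta\delta N}\bigl(\sum_{j\in\Z}e^{-\beta j^2}\bigr)^N$. Choose $\beta$ so that the sum is at most $e^{\varepsilon/2}$, and take $\delta=\varepsilon/(2\beta)$.
\end{proof}

\begin{lem}\label{lem-angle}
Let $\omega$ be uniformly distributed on $[0,2\pi)$. For $u,v\in\R$ and $t>0$,
\[
\Prob\bigl(|u\cos\omega+v\sin\omega|\le t\bigr)\le\min\Bigl\{1,\frac{t}{\max\{|u|,|v|\}}\Bigr\}.
\]
\end{lem}

\begin{proof}
For $0\le s\le1$ we have $\Prob(|\cos\omega|\le s)=\frac2\pi\arcsin s\le s$. The claim follows by rotation invariance.
\end{proof}

We also need Siegel's mean value theorem. For $f\ge2$, the space of lattices of covolume one in $\R^f$ carries a unique $SL_f(\R)$-invariant probability measure. By uniqueness, it is preserved by passage to the dual lattice, $\Lambda\mapsto\Lambda^*$.

\begin{thm}[\cite{Siegel}]\label{thm-Siegel}
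If $\Lambda$ is distributed according to this measure, then for every Borel set $\mathcal B\subset\R^f$,
\[
\E\,\#\bigl(\mathcal B\cap(\Lambda\setminus\{0\})\bigr)=\vol(\mathcal B).
\]
\end{thm}

\section{The codes associated with an integer matrix}\label{S-3}

Fix $\lambda\ge1$. Let $F$ be a nonsingular $n\times n$ integer matrix with $\|F\|\le\lambda^2$ and $|\det F|>1$. We call $(a,b)\in\Z^n\times\Z^n$ \emph{essential for $F$} if at least one of $a,b$ lies outside $F\Z^n$. Put
\[
x_F(a,b)=\bigl(\lambda F^{-1}(a\cos\omega+b\sin\omega),\ \lambda^{-1}(b\cos\omega-a\sin\omega)\bigr)\in\R^n\times\R^n
\]
and
\[
\Theta(F,\omega)=\min\{|x_F(a,b)|\colon (a,b)\text{ is essential for }F\}.
\]

\begin{prop}\label{prop-family}
Let $G$ be an $n\times n$ integer matrix of bandwidth at most $r$, with $\|G\|\le\lambda^2$ and $|\det G|>1$. Put $M=M(G,\omega,\lambda)$. Then the following hold.
\begin{itemize}
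\item[(i)] $M$ is a $(2,r,\lambda)$-local generator matrix, $k=2\log_2|\det G|$, and $\|M^{-1}\|=\lambda\|G^{-1}\|$.
\item[(ii)] For every logical displacement there exist $F\in\{G,G^\flat\}$ and a pair $(a,b)$ essential for $F$, such that the position part or the momentum part has the same length as $x_F(a,b)$ and is nonzero on the same number of sites. In particular,
\[
\Delta\ge\min\{\Theta(G,\omega),\Theta(G^\flat,\omega)\}.
\]
\end{itemize}
\end{prop}

\begin{proof}
The matrix $U$ is orthogonal and commutes with $G\oplus G$. Therefore
\[
QP^\top=U(G\oplus G)U^\top=G\oplus G,
\]
so $M$ is a generator matrix with $|\det M|=|\det G|^2$. Since $U$ mixes only coordinates at the same site, the condition on the entries of $M$ follows from the bandwidth of $G$. The statements on norms follow from \eqref{e-PQ}, because $\|G\|\le\lambda^2$ and hence $\|G^{-1}\|\ge\lambda^{-2}$. This proves (i).

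For (ii) we use \eqref{e-CSS}. We have $Q^{-1}(a,b)=x_G(a,b)$. This vector lies in $P^\top\Z^{2n}$ exactly when $(a,b)\in QP^\top\Z^{2n}$, that is, when $(a,b)$ is not essential for $G$. Similarly,
\[
P^{-1}(a,b)=\bigl(\lambda^{-1}(a\cos\omega+b\sin\omega),\ \lambda (G^\top)^{-1}(b\cos\omega-a\sin\omega)\bigr)
\]
lies outside $Q^\top\Z^{2n}$ exactly when $(a,b)$ is essential for $G^\top$. After interchanging its two halves and changing the sign of one of them, it becomes $x_{G^\top}(b,-a)$. Reversing the order of the sites replaces $G^\top$ by $G^\flat$.
\end{proof}

Let $h_F(a)$ denote the last coordinate of $F^{-1}a$.

\begin{lem}\label{lem-short}
For all $a,b\in\Z^n$,
\[
|(a,b)|\le\lambda|x_F(a,b)|\qquad\text{and}\qquad |h_F(a)\cos\omega+h_F(b)\sin\omega|\le|x_F(a,b)|.
\]
\end{lem}

\begin{proof}
The matrix $U(\lambda^{-1}F\oplus\lambda I_n)$ has norm at most $\lambda$ and maps $x_F(a,b)$ to $(a,b)$. This gives the first inequality. The second follows by looking at the $n$-th coordinate of $x_F(a,b)$, since $\lambda\ge1$.
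\end{proof}

\section{Proof of Theorem~\ref{thm-simple}}\label{S-4}

Write $G=G_{p,L}$, $n=2L+1$ and $\lambda=\sqrt{p+2}$. Then $G^\flat=G$, $\det G=2$ and $\|G\|\le\lambda^2$. The first sentence of the theorem follows from Proposition~\ref{prop-family}(i). By Proposition~\ref{prop-family}(ii), it remains to study $x_G(a,b)$ for essential pairs $(a,b)$.

For $V=(V_1,V_2)\in\R^2$, set
\[
\varphi(V)=V_1\cos\omega+V_2\sin\omega,\qquad \varphi^\perp(V)=V_2\cos\omega-V_1\sin\omega.
\]
Given $a,b\in\Z^n$, put $\alpha_j=(a_j,b_j)$ and $W_j=((G^{-1}a)_j,(G^{-1}b)_j)$. The first half of $x_G(a,b)$ has the coordinates $\lambda\varphi(W_j)$, and
\begin{equation}\label{e-W}
g_jW_j=pW_{j-1}+\alpha_j\quad(-L\le j\le L),\qquad W_{-L-1}=0.
\end{equation}
Thus $W_j\in\Z^2$ for $j<0$, and $2W_0\in\Z^2$. As $p$ is odd, $W_j-W_0\in\Z^2$ for $j\ge0$. Hence for an essential pair,
\begin{equation}\label{e-half}
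W_j\in\tfrac12\Z^2\setminus\Z^2\qquad(0\le j\le L).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-simple}]
If $\tan\omega$ is irrational, then $\varphi$ has no zero on $\Q^2\setminus\{0\}$. So (i) follows from \eqref{e-half}.

We next prove (ii). When $\tan\omega=(1+\sqrt5)/2$, we have $\sin\omega\cos\omega=\sin^2\omega-\cos^2\omega=1/\sqrt5$. Therefore
\[
\varphi(V)\varphi^\perp(V)=\frac{V_2^2-V_1V_2-V_1^2}{\sqrt5}.
\]
The numerator is a nonzero integer for $V\in\Z^2\setminus\{0\}$, and so
\begin{equation}\label{e-golden}
|\varphi(V)|\ge\frac1{\sqrt5\,|V|}\qquad(V\in\Z^2\setminus\{0\}).
\end{equation}
Let $(a,b)$ be essential and put $E=|x_G(a,b)|^2$. An integer vector $\alpha$ satisfies $|\alpha|\le|\alpha|^2$. Hence by \eqref{e-W} with $p=1$, and by Lemma~\ref{lem-short},
\[
|W_j|\le\sum_i|\alpha_i|\le\sum_i|\alpha_i|^2\le3E\qquad\text{for all }j.
\]
Applying \eqref{e-golden} to $V=2W_j$ gives $|\varphi(W_j)|\ge1/(12\sqrt5\,E)$ for $0\le j\le L$. It follows that
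\[
E\ge3\sum_{j=0}^L\varphi(W_j)^2\ge\frac{L+1}{240E^2}\ge\frac{N}{960E^2},
\]
whence $E\ge N^{1/3}/10$. The entries of $G^{-1}$ lie in $[0,1]$, so $\|M^{-1}\|\le\sqrt3\,n\le N$. This proves (ii).

Finally, let $p=3$. Suppose that $a\in\Z^n\setminus G\Z^n$, and put $w=G^{-1}a$. By \eqref{e-half} for the pair $(a,0)$, we have $|w_j|\ge1/2$ for $j\ge0$. Hence for $1\le j\le L$,
\[
3|w_{j-1}|\le|w_j|+|a_j|\le(1+2|a_j|)|w_j|\le3^{a_j^2}|w_j|.
\]
Multiplying these inequalities, we obtain
\begin{equation}\label{e-growth}
|h_G(a)|=|w_L|\ge\tfrac12\,3^{L-|a|^2}.
\end{equation}

Choose $\delta\le1/100$ for which Lemma~\ref{lem-count} holds with $\varepsilon=1/10$, and put $t=\sqrt{\delta N/5}$. If $\Theta(G,\omega)\le t$, then by Lemma~\ref{lem-short} there is an essential pair with
\[
|(a,b)|^2\le\delta N\qquad\text{and}\qquad|h_G(a)\cos\omega+h_G(b)\sin\omega|\le t.
\]
Let $\omega$ be uniformly distributed. Since $N\le6L$, Lemmas~\ref{lem-count} and \ref{lem-angle} together with \eqref{e-growth} give
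\[
\Prob\bigl(\Theta(G,\omega)\le t\bigr)\le e^{0.6L}\cdot2t\cdot3^{-0.94L}.
\]
The right-hand side is summable in $L$. Part (iii) follows from the Borel--Cantelli lemma, with $c=\delta/5$.
\end{proof}

\section{Proof of Theorem~\ref{thm-good}}\label{S-5}

In this section $m\ge1$ and $L\ge2$ are integers, $q\ge2$ is a power of $2$, and
\[
n=(m+8)L,\qquad N=2n,\qquad\lambda=\sqrt{(m+1)q}.
\]

\subsection{Construction of the integer matrix}

Let $E$ be the $mL\times mL$ matrix given by
\[
(Es)_j=qs_j-s_{j-m}\qquad(1\le j\le mL),
\]
where $s_j=0$ for $j\le0$. Note that $E^\flat=E$.

Let $\Omega$ be the set of arrays $\rho=(\rho_{j,i})$, indexed by $1\le j\le2L$ and $0\le i<m$, with entries in $\{0,1,\ldots,q-1\}$. Consider variables $s\in\R^{mL}$ and
\[
z=(w_1,y_1,w_2,y_2,\ldots,w_{2L},y_{2L})\in\R^{4L}.
\]
We adopt the conventions $y_0=0$ and $w_j=s_{mL+j}$ for $-m<j\le0$. For $\rho\in\Omega$, define integer matrices $K(\rho)$ and $H(\rho)$ by requiring that the coordinates $2j-1$ and $2j$ of $K(\rho)s+H(\rho)z$ be
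\begin{equation}\label{e-hash}
w_j-w_{j-m}\qquad\text{and}\qquad y_j-qy_{j-1}-\sum_{i=0}^{m-1}\rho_{j,i}w_{j-i},
\end{equation}
respectively, for $1\le j\le2L$. The matrix $H(\rho)$ is lower triangular with ones on the diagonal. For $\rho,\rho'\in\Omega$, put
\[
G(\rho,\rho')=\begin{pmatrix}H(\rho')^\flat&0&0\\K(\rho')^\flat&E&0\\0&K(\rho)&H(\rho)\end{pmatrix}.
\]
This is a lower triangular $n\times n$ integer matrix of bandwidth at most $2m$. The absolute values in each row and in each column sum to at most $(m+1)q$. Hence
\begin{equation}\label{e-Gfacts}
\|G(\rho,\rho')\|\le\lambda^2,\qquad\det G(\rho,\rho')=q^{mL},\qquad G(\rho,\rho')^\flat=G(\rho',\rho).
\end{equation}

When one solves $Gu=a$ from top to bottom, the middle block creates the denominators. The last block then multiplies the resulting fractions by large random integers.

\subsection{An anti-concentration estimate}

\begin{prop}\label{prop-hash}
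Fix $a\in\Z^n$ and $\rho'\in\Omega$. Let $\rho$ be uniformly distributed on $\Omega$, and put $G=G(\rho,\rho')$. Whether $a\in G\Z^n$ does not depend on $\rho$. If $a\notin G\Z^n$, then for every $t>0$,
\[
\E\min\Bigl\{1,\frac t{|h_G(a)|}\Bigr\}\le q^{-2L}+2tq^{-L}(1+2L\log q).
\]
\end{prop}

\begin{proof}
Write $G^{-1}a=(v,s,z)$ according to the three blocks. The first diagonal block is unimodular, so $v$ is an integer vector. Consequently $Es$ is an integer vector, and neither $v$ nor $s$ depends on $\rho$. Thus
\begin{equation}\label{e-s}
qs_j-s_{j-m}\in\Z\qquad(1\le j\le mL).
\end{equation}
Each residue class modulo $m$ contains $L$ of these indices, so $s\in q^{-L}\Z^{mL}$. Since $H(\rho)$ is unimodular, $z$ is an integer vector whenever $s$ is. Hence $a\in G\Z^n$ if and only if $s\in\Z^{mL}$, which proves the first assertion.

Now suppose that $a\notin G\Z^n$. By \eqref{e-s}, if $s_{j-m}\notin\Z$ then $s_j\notin\Z$. So one of the last $m$ coordinates of $s$ is not an integer; that is, $w_{j_0}\notin\Z$ for some $-m<j_0\le0$. As $q$ is a power of $2$, there is an integer $\nu\ge1$ such that $2^\nu w_{j_0}$ is an odd integer.

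The expressions in \eqref{e-hash} equal coordinates of $a$. It follows that the numbers $w_j$ do not depend on $\rho$, that they lie in $q^{-L}\Z$, and that
\begin{equation}\label{e-odd}
2^\nu w_j\text{ is an odd integer whenever }j\equiv j_0\pmod m.
\end{equation}
Moreover,
\begin{equation}\label{e-y}
h_G(a)=y_{2L}=a^*+\sum_{j=1}^{2L}q^{2L-j}\sum_{i=0}^{m-1}\rho_{j,i}w_{j-i}\in q^{-L}\Z,
\end{equation}
where the integer $a^*$ does not depend on $\rho$.

For each $j$, let $i(j)\in\{0,\ldots,m-1\}$ satisfy $j-i(j)\equiv j_0\pmod m$. Condition on all the entries $\rho_{j,i}$ with $i\ne i(j)$. We claim that the $q^{2L}$ choices of the remaining entries give distinct values of $h_G(a)$. Indeed, take two different choices. Let $j$ be the largest index at which they differ, and let $d$ be their difference at that index, so that $0<|d|<q$. By \eqref{e-odd} and \eqref{e-y}, the two values of $2^\nu h_G(a)$ differ by
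\[
q^{2L-j}(du+qu'),
\]
where $u$ is an odd integer and $u'\in\Z$. Since $q$ is a power of $2$, it does not divide $du$. So the difference is nonzero, as claimed.

Thus, conditionally, $h_G(a)$ is uniformly distributed on $q^{2L}$ distinct points of $q^{-L}\Z$. The conditional expectation in question is therefore at most
\[
q^{-2L}\Bigl(1+2\sum_{i=1}^{q^{2L}}\frac{tq^L}{i}\Bigr)\le q^{-2L}+2tq^{-L}(1+2L\log q).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm-good}}

By Lemma~\ref{lem-count}, there is $\delta>0$, depending only on $m$, such that the set
\[
\mathcal Z=\{(a,b)\in\Z^n\times\Z^n\colon|(a,b)|^2\le\delta N\}
\]
has at most $2^{L/2}$ elements. Put $t=\sqrt{\delta N}/\lambda$. Let $\rho,\rho'\in\Omega$ and $\omega\in[0,2\pi)$ be independent and uniformly distributed, and write $G=G(\rho,\rho')$.

If $\Theta(G,\omega)\le t$, then by Lemma~\ref{lem-short} some $(a,b)\in\mathcal Z$ is essential for $G$ and satisfies
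\begin{equation}\label{e-bad}
|h_G(a)\cos\omega+h_G(b)\sin\omega|\le t.
\end{equation}
Fix $(a,b)\in\mathcal Z$ and condition on $\rho'$. By Proposition~\ref{prop-hash}, this determines which of $a,b$ lie outside $G\Z^n$. Suppose that one of them does. Applying Lemma~\ref{lem-angle}, and then Proposition~\ref{prop-hash} to that vector, we see that \eqref{e-bad} has conditional probability $O(L^{3/2}2^{-L})$. The implied constant depends only on $m$ and $q$. Summing over $\mathcal Z$ gives
\[
\Prob\bigl(\Theta(G,\omega)\le t\bigr)=O(L^{3/2}2^{-L/2}).
\]
By \eqref{e-Gfacts}, $G^\flat$ has the same distribution as $G$, so the same bound holds for $\Theta(G^\flat,\omega)$.

Let $\pi_L(\omega)$ be the proportion of pairs $(\rho,\rho')$ for which $M(G(\rho,\rho'),\omega,\lambda)$ has distance at most $t$. By Proposition~\ref{prop-family}(ii), we have shown that $\sum_L\E\,\pi_L(\omega)<\infty$. Hence $\pi_L(\omega)\to0$ for almost every $\omega$. Fix one such $\omega$. For all large $L$ there are then $\rho,\rho'$ for which
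\[
\Delta^2>t^2=\frac{\delta}{m+1}\cdot\frac Nq.
\]
By Proposition~\ref{prop-family}(i) and \eqref{e-Gfacts}, the generator matrix is $(2,2m,\lambda)$-local and $k=2mL\log_2q$. Since $\omega$ and $\lambda$ are fixed and the entries of $G$ are integers in $[-q,q]$, the entries of the generator matrix lie in a finite set independent of $L$. This proves the theorem with $c_m=\delta/(m+1)$.\qed

\section{Proof of Theorem~\ref{thm-main}}\label{S-6}

Throughout this section $0<\sigma^2<1/e$ and $\tau^2=\sigma^2/(2\pi)$, so that the coordinates of the error have variance $\tau^2$.

\subsection{The inner code}

The next lemma uses ancillary modes to reduce the noise in the positions and the momenta simultaneously.

\begin{lem}\label{lem-inner}
Let $T\ge1$, and let $\nu\ge1$ be an integer with $T^2(e\sigma^2)^\nu<1$. For every sufficiently large $d$, there exists $S\in GL_{(\nu+1)d}(\R)$ such that both $F=S$ and $F=(S^\top)^{-1}$ have the following property. Let $X$ have independent centred Gaussian coordinates of variance $\tau^2$, and write $FX=(\xi,\eta)\in\R^d\times\R^{\nu d}$. Then there is a bounded Borel map $\psi\colon\R^{\nu d}/\Z^{\nu d}\to\R^d$ with
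\[
\E\,|\xi-\psi(\eta)|^2\le2d\tau^2/T^2.
\]
\end{lem}

\begin{proof}
Put $f=\nu d$, and choose $\beta\ge0$ with $\cosh2\beta=T^2$. On $\R^d\times\R^d\times\R^{f-d}$, define the symmetric linear map
\[
S_\beta(x,x',x'')=(x\cosh\beta+x'\sinh\beta,\ x\sinh\beta+x'\cosh\beta,\ x'').
\]
Its inverse is $S_{-\beta}$. Write $S_\beta X=(\xi,\zeta)$, where $\zeta=(\zeta',\zeta'')\in\R^d\times\R^{f-d}$. The coordinates of $\zeta$ are independent. Those of $\zeta'$ have variance $T^2\tau^2$, and those of $\zeta''$ have variance $\tau^2$. With $\theta=\tanh2\beta$, a computation of covariances shows that $\xi-\theta\zeta'$ is independent of $\zeta$, and that its coordinates have variance $\tau^2/T^2$. The same statements hold for $S_{-\beta}$, with $-\theta$ in place of $\theta$.

Choose $\tau_1>\tau$ with $T^2(2\pi e\tau_1^2)^\nu<1$, and let
\[
\mathcal B=\{(z',z'')\in\R^d\times\R^{f-d}\colon T^{-2}|z'|^2+|z''|^2\le\tau_1^2f\}.
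\]
Then $\vol(\mathcal B)\le T^d(2\pi e\tau_1^2)^{f/2}\to0$ as $d\to\infty$. By the law of large numbers, $\Prob(\zeta\notin\mathcal B)\to0$ as well. For a lattice $\Lambda\subset\R^f$, put
\[
\varepsilon(\Lambda)=\Prob\bigl((\zeta+\Lambda)\cap\mathcal B\ne\{\zeta\}\bigr).
\]
By Theorem~\ref{thm-Siegel}, applied to $\mathcal B-\zeta$, the average of $\varepsilon(\Lambda)$ over the lattices of covolume one is at most $\Prob(\zeta\notin\mathcal B)+\vol(\mathcal B)$. The same is true of $\varepsilon(\Lambda^*)$. We may therefore choose $\Lambda$, depending on $d$, so that
\[
\varepsilon(\Lambda)+\varepsilon(\Lambda^*)\to0\qquad\text{as }d\to\infty.
\]

Write $\Lambda=Y^{-1}\Z^f$, so that $\Lambda^*=Y^\top\Z^f$, and set $S=(I_d\oplus Y)S_\beta$. For $F=S$ we have $\eta=Y\zeta$, so the class of $\eta$ modulo $\Z^f$ determines the coset $\zeta+\Lambda$. If this coset meets $\mathcal B$ in exactly one point, call that point $\hat\zeta$; otherwise let $\hat\zeta=0$. Define $\psi(\eta)=\theta\hat\zeta'$. Then $|\psi|\le T\tau_1\sqrt f$, and by independence,
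\[
\E\,|\xi-\psi(\eta)|^2=d\tau^2/T^2+\theta^2\,\E\,|\zeta'-\hat\zeta'|^2.
\]
The vector $\zeta'-\hat\zeta'$ vanishes outside an event of probability $\varepsilon(\Lambda)$, and $\E|\zeta'-\hat\zeta'|^4=O(d^2)$. By the Cauchy--Schwarz inequality, the last term is $o(d)$. This proves the claim for $F=S$. Since $(S^\top)^{-1}=(I_d\oplus(Y^\top)^{-1})S_{-\beta}$, the same argument with $\Lambda^*$ and $-\theta$ proves it for $F=(S^\top)^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

Put $R_0=\log_2(1/(e\sigma^2))$, and fix $m$ with $\frac m{m+8}R_0>R$. For a power $q\ge2$ of $2$, define $T\ge1$ and $\nu$ by
\[
T^2=\max\{1,\,12\tau^2q/c_m\},\qquad\nu=\lfloor R_0^{-1}\log_2T^2\rfloor+1,
\]
where $c_m$ is the constant in Theorem~\ref{thm-good}. Then $T^2(e\sigma^2)^\nu<1$. As $c_m$ does not depend on $q$, we have $\nu=R_0^{-1}\log_2q+O(1)$. So we can fix $q$ such that
\begin{equation}\label{e-rate}
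\frac1{\nu+1}\cdot\frac m{m+8}\log_2q>R.
\end{equation}
Next fix an even $d\ge4m$ and a matrix $S$ as in Lemma~\ref{lem-inner}.

Let $L$ be a large multiple of $d$, and let $P\oplus Q$ be the generator matrix constructed in Section~\ref{S-5}. Denote its number of modes by $N_0$ and its distance by $\Delta_0$. Divide its chain into $N_0/d$ blocks of $d/2$ consecutive sites, and adjoin $\nu d$ modes to each block. The enlarged blocks are the sites of a new chain, with $\mu=(\nu+1)d$ modes per site and $N=(\nu+1)N_0$ modes in all.

Let $\mathbf S\colon\R^N\to\R^{N_0}\times\R^{\nu N_0}$ apply $S$ at each new site, and collect the first $d$ output coordinates of every site in the first factor. Define
\[
\widetilde P=(P\oplus I)(\mathbf S^\top)^{-1},\qquad\widetilde Q=(Q\oplus I)\mathbf S,\qquad M=\widetilde P\oplus\widetilde Q,
\]
where each row is assigned to the block from which it comes. Since $\widetilde Q\widetilde P^\top=QP^\top\oplus I$, this is a generator matrix with the same value of $k$ as before. Thus $k\ge RN$ by \eqref{e-rate}. Because $d/2\ge2m$, the matrix $M$ is $(\mu,1,B)$-local, with $B=B_0\sqrt{(m+1)q}$ and $B_0=\max\{\|S\|,\|S^{-1}\|\}$. We have
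\begin{equation}\label{e-concat}
\mathbf S\widetilde Q^{-1}\Z^N=Q^{-1}\Z^{N_0}\times\Z^{\nu N_0},\qquad
\mathbf S\widetilde P^\top\Z^N=P^\top\Z^{N_0}\times\Z^{\nu N_0}.
\end{equation}
The same identities hold with $P$ and $Q$ interchanged and with $(\mathbf S^\top)^{-1}$ in place of $\mathbf S$. By \eqref{e-CSS}, it follows that $\Delta\ge\Delta_0/B_0$. This proves (i).

To prove (ii), we decode the position and momentum parts of the error separately. Let $X\in\R^N$ be the position part, and write $\mathbf SX=(\xi,\eta)$. By \eqref{e-concat}, the decoder knows $\xi$ modulo $Q^{-1}\Z^{N_0}$ and $\eta$ modulo $\Z^{\nu N_0}$. To succeed, it suffices to find $\xi$ modulo $P^\top\Z^{N_0}$.

The decoder first applies the map $\psi$ of Lemma~\ref{lem-inner} to each block of $\eta$, obtaining a vector $\hat\xi\in\R^{N_0}$. It then selects a shortest vector $\xi^*$ in the known coset $\xi-\hat\xi+Q^{-1}\Z^{N_0}$. Suppose that $|\xi-\hat\xi|<\Delta_0/2$. Then $\xi-\hat\xi-\xi^*$ lies in $Q^{-1}\Z^{N_0}$ and is shorter than $\Delta_0$, so it lies in $P^\top\Z^{N_0}$. In this case $\hat\xi+\xi^*$ represents the required class.

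The variable $|\xi-\hat\xi|^2$ is a sum of $N_0/d$ independent variables with a common distribution, which does not depend on $L$. Their mean is at most $2d\tau^2/T^2$. They have a finite exponential moment, because $\xi$ is Gaussian and $\psi$ is bounded. Moreover,
\[
\frac{\Delta_0^2}4\ge\frac{c_mN_0}{4q}\ge\frac{3N_0\tau^2}{T^2}.
\]
Chernoff's bound now gives $\Prob(|\xi-\hat\xi|\ge\Delta_0/2)\le e^{-c'N}$, with $c'>0$ independent of $L$. The momentum part is treated in the same way, using $(S^\top)^{-1}$. Adding the two failure probabilities and decreasing the constant proves (ii) for all large $L$.\qed

\section{Proof of Theorem~\ref{thm-converse}}\label{S-7}

In this section, all constants depend only on $D,\mu,r,B$. Let $n$ be the side of the grid, and let $\ell$ satisfy \eqref{e-ell}. If $\ell>n$, then Lemma~\ref{lem-basic} gives $\Delta^2\le B^2\mu\ell^D/2$. So we assume that $\ell\le n$.

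Put $A=MJM^\top$. The entries of $A$ have absolute value at most $B^2$, and $A_{ij}=0$ if the sites of $i$ and $j$ are more than $2r$ apart. Hence the absolute values in each row sum to at most a constant $C_0\ge1$. Also $\|A^{-1}\|\le\kappa^2$. Consider the group
\[
\Gamma=A^{-1}\Z^{2N}/\Z^{2N}\subset(\R/\Z)^{2N},
\]
which has order $4^k$. We give all tori the $\ell^\infty$-metric. If $Au\in\Z^{2N}$ and $\|u\|_\infty<1/C_0$, then $Au=0$ and so $u=0$. Thus distinct elements of $\Gamma$ are at distance at least $2\varepsilon$, where $\varepsilon=1/(2C_0)$.

Partition the grid into at most $(2n/\ell)^D$ boxes with sides at most $\ell$. For each box $W$, choose a maximal set $\Gamma_W\subset\Gamma$ whose restrictions to the coordinates in $W$ are at mutual distances at least $\varepsilon$. Every element of $\Gamma$ is at distance less than $\varepsilon$ on $W$ from some element of $\Gamma_W$. The list of these approximants, one for each box, determines the element. Hence $4^k\le\prod_W\#\Gamma_W$, and some box $W$ satisfies
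\begin{equation}\label{e-many}
\log_2\#\Gamma_W\ge\frac{2k\ell^D}{(2n)^D}=2^{1-D}\mu\,\frac kN\,\ell^D.
\end{equation}

Fix this box. Represent each element of $\Gamma_W$ by a vector $u\in[0,1)^{2N}$, and let $u^W$ agree with $u$ on $W$ and vanish elsewhere. Let $\partial W$ be the set of coordinates whose sites are within distance $2r$ of both $W$ and its complement in the grid. Then $\#\partial W\le b:=C_1\ell^{D-1}$ for a constant $C_1\ge1$. For $i\notin\partial W$, the number $(Au^W)_i$ equals either $(Au)_i$ or $0$, and so it is an integer.

Put $T=\lceil2\kappa^2\sqrt b/\varepsilon\rceil$. Divide $\R/\Z$ into $T$ equal intervals, and classify the elements $u$ of $\Gamma_W$ by the intervals containing $(Au^W)_i$ for $i\in\partial W$. There are at most $T^b$ classes, and
\[
b\log_2T\le C_2\ell^{D-1}\log(2+\kappa\ell^{D-1}).
\]
If the constant $C$ in \eqref{e-ell} is large enough, then \eqref{e-many} shows that two distinct elements $u,u'$ lie in the same class. For $v=u^W-(u')^W$ we thus have
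\[
Av=z+\zeta,\qquad z\in\Z^{2N},\qquad|\zeta|\le\sqrt b/T.
\]

Let $\tilde v=A^{-1}z$. Then $|\tilde v-v|\le\kappa^2\sqrt b/T\le\varepsilon/2$. By the choice of $\Gamma_W$, some coordinate of $v$ is at distance at least $\varepsilon$ from $\Z$. Hence $\tilde v\notin\Z^{2N}$, and $M^\top\tilde v$ is a logical displacement by Lemma~\ref{lem-basic}. The vector $v$ has at most $2\mu\ell^D$ nonzero coordinates, all of absolute value less than one. Therefore
\[
\Delta\le B|\tilde v|\le B\bigl(\sqrt{2\mu\ell^D}+1\bigr),
\]
which proves the first assertion.

For $D=1$, take $\ell=\lceil C(N/k)\log(2+\kappa)\rceil$. By Lemma~\ref{lem-basic}, $N/k$ is bounded below by a positive constant. So $\ell=O((N/k)\log(2+\kappa))$, and \eqref{e-tradeoff} follows.\qed

\section{Examples}\label{S-8}

We first write out the generators of the explicit family.

\begin{exmp}
Let $\tan\omega=(1+\sqrt5)/2$. Denote the quadratures of the two modes at site $j$ by $(\hat q_j,\hat p_j)$ and $(\hat q_j',\hat p_j')$. Up to taking inverses, the generators of the code in Theorem~\ref{thm-simple}(ii) are the operators $\exp(i\sqrt{2\pi/3}\,\hat O)$, where $\hat O$ runs over
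\begin{align*}
&(g_j\hat q_j-\hat q_{j-1})\cos\omega-3\hat q_j'\sin\omega,&
&(g_j\hat q_j-\hat q_{j-1})\sin\omega+3\hat q_j'\cos\omega,\\
&3\hat p_j\cos\omega-(g_j\hat p_j'-\hat p_{j+1}')\sin\omega,&
&3\hat p_j\sin\omega+(g_j\hat p_j'-\hat p_{j+1}')\cos\omega.
\end{align*}
Here $-L\le j\le L$, and terms with indices outside this range are omitted. Each generator involves at most three modes, whereas every logical displacement involves more than half of the sites.
\end{exmp}

The next example shows that the irrationality of the slope cannot be dispensed with.

\begin{exmp}
Let $p=1$ and $\tan\omega=u/v$, where $u$ and $v$ are coprime integers. Put $V=(-u,v)$, so that $\varphi(V)=0$. In \eqref{e-W}, take $\alpha_0=V$ and $\alpha_j=0$ for $j\ne0$. Then $W_j=0$ for $j<0$, and $W_j=V/2\notin\Z^2$ for $j\ge0$. The pair is essential, and the corresponding logical displacement is supported on a single mode. Thus $\Delta^2\le(u^2+v^2)/3$ for every $L$.
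\end{exmp}

Finally, we show that \eqref{e-tradeoff} is sharp at constant rate, over the whole range of distances.

\begin{exmp}\label{exmp-sharp}
Take a code from Theorem~\ref{thm-good} with $m=1$ and $q=2$, on a chain of $n$ sites. Forward substitution gives $\|G^{-1}\|\le\sqrt n\,5^n$. Place any number of copies of this code side by side. The resulting code has a $(2,2,2)$-local generator matrix and rate $1/9$. It satisfies $\Delta^2\ge c_1n$ and $\log(2+\kappa)=O(n)$. Hence
\[
k\Delta^2\ge cN\log(2+\kappa)
\]
for an absolute constant $c>0$.
\end{exmp}

\begin{rem}
We do not know whether the exponent $D$ in the constant-rate bound $\Delta^2=O(\log^D(2+\kappa))$ is sharp for $D\ge2$. Nor do we know whether a good code on a chain can be translation invariant away from boundedly many sites.
\end{rem}

\end{document}
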